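\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\conp}{\mathbf{coNP}}
\newcommand{\tc}{\mathbf{TC}^0}
\newcommand{\ch}{\mathbf{CH}}
\newcommand{\ph}{\mathbf{PH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1:} }

\title{Generic $\exists\forall\exists$ Sentences\\ Inside and Outside the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of deciding $\exists v\,\forall x\,\exists y\; f(v,x,y)=0$ over $\N$ or $\Z$. Rojas placed this problem in $\conp$ for generic $f$ in the dense encoding, and asked whether the same is true in the sparse encoding. Under a weaker hypothesis than his, we prove the following.
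\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item For a fixed Newton polytope the problem lies in uniform $\tc$, hence in $\mathbf P$. When the polytope varies it is $\conp$-complete in the dense encoding.
\item In the sparse encoding it lies in the counting hierarchy.
\end{enumerate}
We then answer Rojas' question negatively, unless $\np=\conp$. Over $\N$, and under his own genericity hypothesis, the sparse problem is hard for $\mathbf{PP}$ and for every level of the polynomial hierarchy. Finally, we decide the sentence for a larger class of $f$, which includes many ruled surfaces, and show that on this class the dense problem is $\Sigma_2^p$-complete.
\end{abstract}

\section{Introduction and Main Results}

Since Hilbert's Tenth Problem is unsolvable, it is natural to ask what can be decided, and how quickly, when a Diophantine sentence has very few quantifiers. The prefix $\forall\exists$ is decidable \cite{jones,schinzel} and $\conp$-complete \cite{tung}, both over the positive integers $\N$ and over $\Z$. The prefix $\exists\exists\forall\exists$ is undecidable over $\N$ \cite{mr}. Between them lies the sentence
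\begin{equation}\label{sent}
\exists v\in R\ \ \forall x\in R\ \ \exists y\in R\quad f(v,x,y)=0,
\end{equation}
where $f\in\Z[v,x,y]$ and $R$ is $\N$ or $\Z$. Rojas showed that (\ref{sent}) is decidable for generic $f$ \cite{big}, and later bounded its complexity \cite{rojas}.

\medskip\noindent{\sc Notation.}
{\it We write $d\geq2$ for a bound on the total degree of a polynomial and $\sigma\geq1$ for a bound on the bit-length of its coefficients. Its {\bf dense size} is $d+\sigma$. Its {\bf sparse size} is the total bit-length of its nonzero coefficients and their exponents. Its {\bf Newton polytope} is the convex hull of its exponent vectors. We let $Z_f\subseteq\C^3$ be the zero set of $f$. Finally, $\Sigma_f$ is the set of $v_0\in\C$ for which $f(v_0,x,y)$ is reducible or shares a zero with both of its partial derivatives.}

\medskip\noindent{\sc Rojas' Theorem} \cite[thm.\ 1 and sec.\ 3]{rojas}.
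{\it Suppose the Newton polytope of $f$ has an interior lattice point and $\Sigma_f$ is finite. Then (\ref{sent}) can be decided within $\conp$, relative to the dense encoding. The finiteness of $\Sigma_f$ can be checked within $\mathbf{NC}$.}

\medskip
The finiteness of $\Sigma_f$ is the genericity hypothesis of \cite{rojas}. It is derived there from the fact that a generic $Z_f$ is irreducible, nonsingular, and non-ruled. The theorem is stated for a fixed polytope, although its proof lets the polytope vary. For sparse inputs it gives only $\mathbf{coNEXP}$, and \cite[rem.\ 1]{rojas} asks whether $\conp$ remains valid. We consider all three settings.

\subsection{Generic Sentences}

Our hypothesis excludes only those $f$ that can be solved for $y$ by a polynomial in $x$.

\begin{dfn}
Let $\Omega$ be an algebraic closure of $\Q(v)$. A {\bf section} of $f$ is a polynomial $g\in\Omega[x]$ with $f(v,x,g)=0$. We call $f$ {\bf sectionless} if it has none.
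\end{dfn}

\begin{rem}\label{rem:weaker}
Rojas' hypotheses imply that $f$ is sectionless. Indeed, an interior lattice point forces $\deg_yf\geq2$, and a section would then give $f(v_0,x,y)$ a proper factor for all but finitely many $v_0$. The converse fails: products of sectionless polynomials are sectionless, and so is $xy-v$.
\end{rem}

Recall that $\tc\subseteq\mathbf{NC}^1\subseteq\mathbf P$ is the class of problems solved by logtime-uniform threshold circuits of constant depth and polynomial size. The {\bf counting hierarchy} is $\ch=\mathbf{PP}\cup\mathbf{PP}^{\mathbf{PP}}\cup\cdots$. It contains the polynomial hierarchy $\ph$ and is contained in $\mathbf{PSPACE}$.

\begin{thm}\label{thm:upper}
For sectionless $f$, and for both $R=\N$ and $R=\Z$, deciding (\ref{sent})
\begin{enumerate}
\item lies in $\tc$ if the Newton polytope is fixed;
\item is $\conp$-complete in the dense encoding if the polytope may vary;
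\item lies in $\ch$ in the sparse encoding.
\end{enumerate}
Whether $f$ is sectionless can be checked within $\tc$ in the dense encoding, and within $\ch$ in the sparse encoding.
\end{thm}

One would like to replace $\ch$ by $\conp$ in part (3). Our second result shows that counting is unavoidable. A language is in $\mathbf{MP}$ if membership is given by one bit of a $\#\mathbf P$ function, at a position computable in polynomial time. This class contains $\mathbf{PP}$ and $\ph$ \cite{mp}.

\begin{thm}\label{thm:lower}
For $R=\N$ and the sparse encoding, deciding (\ref{sent}) is $\mathbf{MP}$-hard under polynomial-time many-one reductions. This holds even when $f$ is restricted so that
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item its Newton polytope has an interior lattice point;
\item $\Sigma_f$ is finite;
\item $Z_f$ is irreducible, nonsingular, and non-ruled.
\end{enumerate}
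So the restricted problem is not in $\conp$ unless $\np=\conp$, and is not in $\ph$ unless $\ph$ collapses.
\end{thm}

The reason is that substituting a small integer for $v$ in a sparse polynomial produces exponentially long coefficients. The quantifier $\forall x$ can then read a digit of the quotient of two such numbers. Detecting an integer in a short interval by a universally quantified inequality is an idea of Matiyasevich and Robinson \cite{mr}. Hardness results for quotients of sparse polynomials go back to Plaisted \cite{plaisted}, and digits of succinctly given integers were used to encode counting problems in \cite{abkm}.

\begin{rem}
The sparse question has content only for a specified genericity condition. For each polytope, the finitely many inputs with $\sigma<d$ lie on some hypersurface, and all other inputs have dense size at most twice their sparse size. Theorem \ref{thm:lower} concerns the conditions actually used in \cite{rojas}.
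\end{rem}

\begin{rem}
We do not determine the exact position of the sparse problem in $\ch$, and we do not know whether it lies in $\ph$ when $R=\Z$. The latter problem includes divisibility of sparse integers: for the sectionless polynomial $(v-2)(y^3-x^2)+A(v)y-B(v)$, sentence (\ref{sent}) says that $A(2)$ divides $B(2)$.
\end{rem}

\subsection{Sentences with Sections}

A nonzero $f$ with a section defines a surface with a ruled component, and the algorithms of \cite{big,rojas} do not apply. Call a section {\bf integral} if all its coefficients are integral over $\Q[v]$. The other sections cost exactly one more level of the polynomial hierarchy.

\begin{thm}\label{thm:runge}
For $f$ with no integral section, and for both $R=\N$ and $R=\Z$, sentence (\ref{sent}) is decidable. The problem is $\Sigma_2^p$-complete in the dense encoding, and lies in $\np$ if the Newton polytope is fixed.
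\end{thm}

This covers, for example, every irreducible $f$ whose leading coefficient in $y$ is nonconstant. The inputs left over include all $f\in\Z[v,y]$ that are monic of positive degree in $y$. For these, (\ref{sent}) asks for an integral point on a plane curve.

Theorems \ref{thm:upper}--\ref{thm:runge} are proved in sections 3--5, respectively. All the upper bounds rest on theorem \ref{thm:test} below, which confines the search for a counterexample to a $\forall\exists$ sentence to a few short intervals. We first collect the tools we need.

\section{Background Tools}

We freely use the classical bounds of Cauchy, Mahler, and Mignotte \cite{mignotte}. The roots of a nonzero univariate integer polynomial have absolute value at most $2^\sigma+1$, and distinct roots are at least $2^{-(d+\sigma)^{O(1)}}$ apart. In a fixed number of variables, the factors of a polynomial have dense size $(d+\sigma)^{O(1)}$. We also need a case of Walsh's quantitative form of Runge's theorem.

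\medskip\noindent{\sc The Runge--Walsh Theorem} \cite{walsh}.
{\it Let $Q\in\Z[v,y]$ be irreducible over $\Q$, of positive degree in $y$, and with nonconstant leading coefficient in $y$. Then every integer zero of $Q$ has bit-length polynomial in the dense size of $Q$.}

\medskip
The next formula is due to Yuzhakov; see \cite[sec.\ 2]{sokal}. Brackets denote coefficient extraction.

\medskip\noindent{\sc The Implicit Function Formula.}
{\it Over a field of characteristic zero, let $G(s,w)$ be a polynomial with $G(0,0)=G_w(0,0)=0$. The power series $w(s)$ with $w(0)=0$ and $w=G(s,w)$ satisfies}
\[
[s^j]\,w(s)=\sum_{m=1}^{2j-1}\frac1m\,[s^jw^{m-1}]\,G^m .
\]

Iterated sums, iterated products, and division with remainder of integers are in $\tc$ \cite{hab}. By Kronecker substitution, so are iterated sums, iterated products, and composition of dense polynomials over $\Q(i)$ in a fixed number of variables. We never reduce fractions. The class $\tc$ is closed under a bounded number of compositions and under polynomially many parallel calls.

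We also use the standard {\bf scaling principle} (see \cite{abkm}): if each bit of an exponentially long string is computable in polynomial time, then any $\tc$ property of the string can be decided in $\ch$.

The following lemma uses the symmetric function method of Andrews and Wigderson \cite{aw}. That method was combined with the scaling principle in \cite{ags}.

\begin{lemma}\label{lem:sym}
Let $\F$ be a field of rational functions over $\Q$ or $\Q(i)$ in a fixed number of variables. Let $p\in\F[t]$ be nonzero, with roots $\alpha_1,\ldots,\alpha_n$ counted with multiplicity, and let $U,V\in\F[t]$. The following are computable in $\tc$: the product $\prod_jU(\alpha_j)$; the sum $\sum_jU(\alpha_j)/V(\alpha_j)$, if no $V(\alpha_j)$ vanishes; and the monic square-free part of $p$.
\end{lemma}

\pf{Proof} The identity
\[
\prod_j(1-u\beta_j)=\exp\Big(-\sum_{l\geq1}\frac{u^l}{l}\sum_j\beta_j^l\Big)
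\]
converts between coefficients and power sums, by one substitution into a truncated exponential or logarithmic series. The power sums of the $U(\alpha_j)$ are linear combinations of those of the $\alpha_j$, with coefficients read off from the powers of $U$. This gives the product. The sum is the ratio of the coefficients of $\lambda^1$ and $\lambda^0$ in $\prod_j(V+\lambda U)(\alpha_j)$.

Let $p_e$ be the monic factor of $p$ that collects, with multiplicity, the roots of multiplicity at most $e$. In
\[
\prod_j\Big(1+u\,(t-\alpha_j)\sum_{l=1}^e\lambda^lp^{(l)}(\alpha_j)\Big)
\]
take the leading coefficient in $u$, and then in $\lambda$. The result is a nonzero scalar multiple of $p_e$. Subtract the power sums of $p_{e-1}$ from those of $p_e$, divide by $e$, and add over $e\leq n$. We obtain the power sums of the distinct roots, and hence the square-free part. \qed

For bounded degree the next lemma is due to Je\v r\'abek \cite{jer}. We need it for all degrees, so we include a proof, based on Newman's rational approximation to the sign function \cite{newman}.

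\begin{lemma}\label{lem:roots}
Given a nonzero dense $p\in\Z[t]$, one can compute in $\tc$ a list of integers such that every real root of $p$ is within $2$ of a listed integer. In particular, the integer roots of $p$ can be found in $\tc$.
\end{lemma}

\pf{Proof} Let $n=\deg p\geq1$ and $J=n^2$. We try in parallel all $\omega=1+ij$ with $j\in\{0,\ldots,J\}$. For a fixed $\delta\neq0$, at most one $\omega$ satisfies $|\re\omega\delta|<|\delta|/(2J+3)$, because two such inequalities would give $|\re\delta|+|\im\delta|<|\delta|$. So some $\omega$ has the following property. For all distinct roots $\alpha,\beta$, the number $z=\omega(\alpha-\beta)$ satisfies
\[
|\re z|\geq\eta|z|,\qquad 2^{-L}\leq|z|\leq2^L,
\]
where $\eta=1/((2J+3)(J+1))$ and $L$ is polynomial in the input size. Fix this $\omega$. The other choices can only add harmless entries to the list, and we drop any that lead to a zero denominator.

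For a positive integer $E$ put
\[
\nu(z)=\prod_{l=-L}^L(2^l+z)^E,\qquad S(z)=\frac{\nu(z)-\nu(-z)}{\nu(z)+\nu(-z)}.
\]
Let $z$ be as above, with $\re z>0$. Every ratio $|2^l-z|/|2^l+z|$ is at most $1$. For the $l$ with $2^l\leq|z|<2^{l+1}$, its square is at most $1-\eta/2$. Hence $S(z)=1+O(e^{-\eta E/4})$ once $E\geq4/\eta$. Also $S$ is odd and $S(0)=0$.

Let $c(t)=\sum_\beta S(\omega(t-\beta))$, summed over the roots with multiplicity. For a root $\alpha$, the value $c(\alpha)$ is within $O(ne^{-\eta E/4})$ of
\[
\operatorname{rk}(\alpha)=\sum_\beta\operatorname{sgn}\re\,\omega(\alpha-\beta)\in\{-n,\ldots,n\}.
\]
Distinct roots have distinct ranks, since the rank increases strictly with $\re\omega\alpha$. Let $\ell_{-n},\ldots,\ell_n$ be the Lagrange basis for the nodes $-n,\ldots,n$. Their derivatives are at most $(2n)^{O(n)}$ on $|z|\leq n+1$. So for a suitable polynomially large $E$, if $\alpha_0$ has rank $e$ and multiplicity $\mu$, then
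\[
X_e=\sum_\alpha\alpha\,\ell_e(c(\alpha))
\]
is within $1$ of $\mu\alpha_0$.

The proof of lemma \ref{lem:sym} computes $c(t)$ as a fraction. Up to a constant, its denominator is the product of the denominators of the summands, so it vanishes at no root of $p$. A second application computes $X_e$. We output $\lfloor\re X_e/\mu\rfloor$ for all $e$ and all $1\leq\mu\leq n$. \qed

\section{Short Test Intervals and the Proof of Theorem \ref{thm:upper}}

\subsection{Locating Counterexamples to $\forall\exists$}

In this subsection $h\in\Z[x,y]$ is nonzero and involves at most $k\leq d+1$ distinct powers of $y$. Let $h_0(x)$ be the coefficient of the lowest such power, and put $r=2k\leq3d$. By a {\bf root} of $h$ we mean a $g\in\Q[x]$ with $h(x,g)=0$.

A nonzero root divides $h_0$, so every root has degree at most $d$. By Descartes' rule, a nonzero specialization $h(x_0,y)$ with $x_0$ real has at most $r$ real zeros. In particular $h$ has at most $r$ roots.

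Jones, Schinzel, and Tung \cite{jones,schinzel,tung} characterize the truth of $\forall x\,\exists y\;h=0$ in terms of the roots of $h$. The following quantitative result lets us avoid computing the roots. The essential point is that $\log T$ is polynomial in $k$, $\log d$, and $\log\sigma$.

\begin{thm}\label{thm:test}
There is an absolute constant $c_0$ such that the following holds for $T=d^{\,c_0k^3\log d}\sigma^{c_0k}$. If some $x\in R$ admits no $y\in R$ with $h(x,y)=0$, then some such $x$ lies within distance $T$ of $0$ or of a real zero of $h_0$.
\end{thm}

We need two lemmas. The first says that a dense set of integer points cannot avoid the graphs of the roots. Its use of divided differences follows D\"orge's proof of Hilbert's Irreducibility Theorem \cite{dorge}.

\begin{lemma}\label{lem:dense}
There is an integer $n=n(d,k,\sigma)$, with $12d^2\leq n\leq(d\sigma)^{O(k)}$, having the following property. Let $S\subseteq\{1,\ldots,n\}$ have at least $n/2$ elements, and for each $t\in S$ let $y_t\in\Z$ satisfy $h(t,y_t)=0$. Then $h$ has a root $G$ with $G(t)=y_t$ for some $t\in S$.
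\end{lemma}

\pf{Proof} Put
\[
m=c_1d^4\sigma,\quad W=8rm,\quad\rho=4W^{8r},\quad n=32d^2\rho,\quad 2^\Lambda=1+(d+1)2^\sigma(2n)^d .
\]
Since $\Lambda=O(\sigma+d^2\log(c_1d\sigma))$, we can fix the absolute integer $c_1$ so that $m\geq d\Lambda+2$.

If $\deg_yh=0$ then no such $S$ exists. Otherwise let $Z\subset\C$ consist of the zeros of the leading coefficient of $h$ in $y$ and the zeros of the discriminant of the square-free part of $h$. Then $\#Z\leq2d^2$.

Cut $\{1,\ldots,n\}$ into blocks of length $W$, and discard each block that has a point within $\rho+1$ of $Z$. This removes at most $2d^2(2\rho+3+2W)\leq n/4$ integers. So some remaining block contains at least $W/4=2rm$ elements of $S$. Let $a$ be a point of this block.

Near the disc $|t-a|\leq\rho$, the distinct zeros of $h(t,y)$ are holomorphic functions of $t$, no two of which agree anywhere. The leading coefficient of $h$ has absolute value at least $1$ on the disc, so these functions are bounded there by $2^\Lambda$. If one of them, $\varphi$, is real at one real point, it coincides with the branch $\overline{\varphi(\bar t)}$ and is therefore real at $a$. There are at most $r$ such branches. Hence one of them satisfies $\varphi(t)=y_t$ on a set $S'$ of $2m$ elements of $S$ in our block.

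Let $1\leq e\leq d$, and let $t_0,\ldots,t_m\in S'$ be distinct. The divided difference
\[
\sum_i\frac{\varphi(t_i)^e}{\prod_{j\neq i}(t_i-t_j)}
=\frac1{2\pi\sqrt{-1}}\oint_{|t-a|=\rho}\frac{\varphi(t)^e\,dt}{\prod_j(t-t_j)}
\]
lies in $\frac1{W!}\Z$, since the $i$th denominator divides $(t_i-\min_j t_j)!\,(\max_j t_j-t_i)!$. Its absolute value is at most
\[
\rho\,2^{d\Lambda}(2/\rho)^{m+1}=2^{d\Lambda+1-m}W^{-W}<1/W!.
\]
So it vanishes, and $\varphi^e$ agrees on $S'$ with some $G_e\in\Q[t]$ of degree less than $m$.

For $e<d$, the polynomials $G_eG_1$ and $G_{e+1}$ have degree less than $2m$ and agree on $S'$. Thus $G_e=G_1^e$ for all $e\leq d$. Consequently $h(t,G_1)$ has degree less than $d+m\leq2m$. It vanishes on $S'$, so it is zero, and we take $G=G_1$. \qed

In particular, {\it if $\forall x\,\exists y\;h=0$ holds over $\N$ or $\Z$, then $h$ has a root.} The second lemma spreads one failure of integrality over a progression whose modulus does not depend on the size of the coefficients.

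\begin{lemma}\label{lem:prog}
Let $g_1,g_2,\ldots$ be at most $r$ polynomials in $\Q[x]$ of degree at most $d$. Suppose $x_0\in\Z$ and no $g_i(x_0)$ is an integer. Then there is a residue class modulo some $q$, with $\log q=O(r^3\log^2d)$, having the following property. Among any $n\geq4rd$ consecutive members of the class, at least $n/2$ make no $g_i$ an integer.
\end{lemma}

\pf{Proof} For each $i$ choose a prime $p_i$ dividing the denominator of $g_i(x_0)$.

First fix one of these primes with $p\leq4rd$, and consider the $i$ with $p_i=p$. Write $\ord$ for the valuation on $\overline{\Q}_p$ with $\ord p=1$. Let $n_i(j)$ count the zeros $\alpha$ of $g_i$, with multiplicity, such that $\ord(x_0-\alpha)\geq j$. Put $K=8r$. For each $i$, at most $1+\log_2d$ multiples $j$ of $K$ satisfy $n_i(j)>2n_i(j+K)$. So there is an integer $j$ with $0\leq j\leq Kr(1+\log_2d)$ such that
\[
n_i(j)\leq2n_i(j+K)\qquad\text{for all these }i.
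\]

Choose $x$ uniformly at random in $x_0+p^j\Z_p$. For a zero $\alpha$ not counted by $n_i(j)$ we have $\ord(x-\alpha)=\ord(x_0-\alpha)$. For a counted zero put $\xi_\alpha=\ord(x-\alpha)-j\geq0$. For each integer $\tau\geq0$, the event $\xi_\alpha>\tau$ confines $x$ to one class modulo $p^{j+\tau+1}$, so it has probability at most $2^{-\tau-1}$. Hence $\xi_\alpha$ has mean at most $1$. Summing over the counted zeros of $g_i$, we get
\[
\ord g_i(x)-\ord g_i(x_0)\leq\sum_\alpha\xi_\alpha-Kn_i(j+K)\leq\sum_\alpha\xi_\alpha-\frac K2\,n_i(j).
\]
By Markov's inequality, the left side is positive with probability at most $2/K=1/(4r)$. (If $n_i(j)=0$ it is never positive.)

Let $\tau$ be least with $2^{\tau+1}\geq4rd$. The probability that some $\xi_\alpha$ exceeds $\tau$ is at most $1/4$. So there is an $x$ for which all $\ord g_i(x)$ are negative and all $\xi_\alpha\leq\tau$. Every $\ord(x-\alpha)$ is then constant on the class of $x$ modulo $p^{j+\tau+1}$. On this class none of our $g_i$ takes an integer value. Combining these classes for the at most $r$ chosen primes $p\leq4rd$ gives a class modulo a number $q$ of the stated size.

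Now suppose $p_i>4rd$, so that $p_i\nmid q$. For some $e\geq1$, the polynomial $p_i^eg_i$ is $p_i$-integral and nonzero modulo $p_i$. So $g_i(x)\in\Z$ confines $x$ to at most $d$ classes modulo $p_i$. These contain at most $d(n/p_i+1)\leq n/(2r)$ of our $n$ numbers. Summing over $i$ finishes the proof. \qed

\pf{Proof of Theorem \ref{thm:test}} Let $x_0$ be a counterexample. If $R=\Z$, put $u=0$ and let the $g_i$ be all the roots of $h$.

If $R=\N$, let $u$ be the largest number $\leq x_0$ that is $0$ or a real zero of $h_0$. We may assume $x_0>u+T$. Each nonzero root of $h$ divides $h_0$ and so has constant sign on $(u,x_0]$. Let the $g_i$ be the roots that are positive there.

In both cases no $g_i(x_0)$ is an integer. Take the class modulo $q$ from lemma \ref{lem:prog}, and let $x_1$ be its member in $(u-q,u]$. The coefficients of $\tilde h(t,y)=h(x_1+qt,y)$ have bit-length $O(d(\sigma+\log q))\leq d^{O(1)}\sigma$. So the number $n$ attached to $\tilde h$ by lemma \ref{lem:dense} is $(d\sigma)^{O(k)}$, and $qn\leq T$ for a suitable $c_0$. Also $n\geq12d^2\geq4rd$.

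Let $S$ be the set of $t\in\{1,\ldots,n\}$ for which no $g_i(x_1+qt)$ is an integer. Then $\#S\geq n/2$, and all the numbers $x_1+qt$ lie in $(u,u+T]$. Suppose none of them is a counterexample, and choose $y_t\in R$ with $\tilde h(t,y_t)=0$. By lemma \ref{lem:dense}, $h$ has a root $g$ with $g(x_1+qt)=y_t$ for some $t\in S$. This root is one of the $g_i$; for $R=\N$ this is because $y_t>0$. That contradicts the definition of $S$. \qed

\subsection{Finding the Special Values of $v$}

We now return to three variables.

\begin{lemma}\label{lem:cand}
Given a dense $f$, one can decide in $\tc$ whether $f$ is sectionless. If it is, one can compute in $\tc$ a nonzero $D_f\in\Z[v]$ that vanishes at every $v_0\in\Z$ for which $f(v_0,x,y)$ has a root in $\Q[x]$.
\end{lemma}

\pf{Proof} We may assume $f\neq0$. By lemma \ref{lem:sym}, compute the monic square-free part of $f$ in $\Q(v,x)[y]$. Clear denominators and multiply by the leading coefficient of $f$ in $y$. The resulting $F\in\Z[v,x,y]$ has the same zeros as $f$ in $\overline{\Q(v,x)}$, all simple. By Gauss' lemma, $f$ divides a power of $F$ in $\Q[v,x,y]$. Put
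\[
H=F(v,x+s,y+w)-F-F_yw,\qquad
\Phi=\sum_{m=1}^{2d+1}\frac{(-1)^m}{m}\,F_y^{\,2d+2-m}\,[s^{d+1}w^{m-1}]\,H^m .
\]
Let $\varphi$ be an algebraic function of $x$ with $F(v,x,\varphi)=0$, where $v$ is either an indeterminate or an integer. Then
\begin{equation}\label{eq:phi}
\Phi(v,x,\varphi)=F_y(v,x,\varphi)^{2d+2}\,\frac{\varphi^{(d+1)}}{(d+1)!}.
\end{equation}
Indeed, if $F_y(v,x,\varphi)=0$ then both sides vanish. Otherwise $w=\varphi(x+s)-\varphi(x)$ satisfies $w=-H/F_y$, and the Implicit Function Formula applies.

Let $\mathcal R\in\Q[v,x]$ be the resultant of $F$ and $\Phi$ in $y$, where $\Phi$ is given a positive formal degree. It lies in the ideal $(F,\Phi)$. It also equals a power of the leading coefficient of $F$ times $\prod_\varphi\Phi(v,x,\varphi)$, the product being over the zeros of $F$. Every section has degree at most $d$, so (\ref{eq:phi}) shows that $\mathcal R\neq0$ exactly when $f$ is sectionless.

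Suppose $f(v_0,x,g)=0$ with $g\in\Q[x]$. We may assume $\deg g\leq d$, taking $g=0$ if $f(v_0,x,y)$ is zero. Then $F(v_0,x,g)=0$, and $\Phi(v_0,x,g)=0$ by (\ref{eq:phi}). Hence $\mathcal R(v_0,x)=0$ identically.

Lemma \ref{lem:sym} computes $\mathcal R$ as an unreduced fraction, whose numerator is $\mathcal R$ times a nonzero polynomial. Let $D_f$ be the leading coefficient in $x$ of that numerator, scaled to have integer coefficients. \qed

\pf{Proof of Theorem \ref{thm:upper}} Consider the following algorithm. Its input is a dense sectionless $f$ and an integer $T$ written in unary.
\begin{enumerate}
\item Compute $D_f$ and its zeros $v_0\in R$.
\item For each $v_0$ put $h=f(v_0,x,y)$, and accept if $h=0$. Otherwise apply lemma \ref{lem:roots} to $h_0$, and add $0$ to the resulting list.
\item For each $x\in R$ within $T+2$ of a listed integer, test whether $h(x,y)=0$ for some $y\in R$. Accept if some $v_0$ passes all its tests.
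\end{enumerate}
By lemmas \ref{lem:roots} and \ref{lem:cand} this is a $\tc$ algorithm. By lemmas \ref{lem:dense} and \ref{lem:cand}, every witness $v_0$ for (\ref{sent}) is found in step 1. Each $h$ has dense size $(d+\sigma)^{O(1)}$. So by theorem \ref{thm:test}, the algorithm is correct as soon as
\[
T\geq(d+\sigma)^{c_2k^3\log d},
\]
where $c_2$ is an absolute constant and $k$ is the number of distinct powers of $y$ in $f$.

If the Newton polytope is fixed, then $d$ and $k$ are constants and this bound is polynomial in $\sigma$. This proves (1).

In the sparse encoding, $k$, $\log d$, and $\sigma$ are at most linear in the input size. So the dense form of $f$ and the unary form of a suitable power of two $T$ are exponentially long strings, with bits computable in polynomial time. The scaling principle gives (3). Lemma \ref{lem:cand} and the same principle give the last assertion of the theorem.

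In the dense encoding, $\log T$ is polynomial in the input size. A false sentence is then certified by one failing $x$ for each $v_0$, which gives membership in $\conp$.

For hardness, take any $h\in\Z[x,y]$ and a positive integer $m>\deg h$, and put
\[
f=(v-1)(y^{m+1}-x^m)+h.
\]
Comparing degrees in $x$ shows that $f$ is sectionless, and that $f(v_0,x,y)$ has no root for $v_0\neq1$. So (\ref{sent}) is equivalent to $\forall x\,\exists y\;h=0$, which is $\conp$-hard to decide \cite{tung}. This proves (2). \qed

\section{Digits of Sparse Quotients: Proving Theorem \ref{thm:lower}}

Fix a language in $\mathbf{MP}$. From an input word we can compute in polynomial time a Boolean circuit and a power of two $m\geq2$ with the following property. If $c$ is the number of inputs accepted by the circuit, and $\bar c\in\{0,\ldots,m-1\}$ is its residue modulo $m$, then the word is in the language exactly when $\bar c\geq m/2$. We will express this condition by (\ref{sent}).

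\subsection{The Reduction}

We first turn $c$ into a number of subset sums, in the usual way. Assume all gates are NAND gates, and give each input and each gate a variable in $\{0,1\}$. For a gate $z$ with inputs $z'$ and $z''$, introduce a new variable $u\in\{0,1\}$ and the equation
\[
z'+z''+2z+u=3.
\]
This forces the correct value of $z$ and determines $u$. Add the equation saying that the output is $1$. All left sides lie in $\{0,\ldots,5\}$, so we may combine the equations as digits in base $6$. We get a single equation
\[
a_1\xi_1+\cdots+a_s\xi_s=a,
\]
with nonnegative integer coefficients, that has exactly $c$ solutions in $\{0,1\}^s$.

Next we turn $c$ into a power series coefficient. Put $K=1+s(1+a+\sum_ia_i)$ and
\[
w_{i,\xi}=K^{s+1}+K^i+\xi a_i\quad(1\leq i\leq s,\ \xi\in\{0,1\}),\qquad
t=sK^{s+1}+\sum_{i=1}^sK^i+a.
\]
Let $Q(z)=\sum_{i,\xi}z^{w_{i,\xi}}$, let $n=\deg Q>3$, and write
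\[
\frac1{1-Q(z)}=\sum_{j\geq0}r_jz^j .
\]
Here $r_j$ counts the sequences of pairs $(i,\xi)$ of total weight $j$.

Since $t<(s+1)K^{s+1}$, a sequence of weight $t$ has at most $s$ terms. So no carries occur when its weights are added in base $K$. It therefore uses each $i$ exactly once, and its values of $\xi$ solve our equation. Similarly, a sequence of weight $t+j$ has at most $s+j$ terms. Thus
\begin{equation}\label{eq:r}
r_t=s!\,c,\qquad r_{t+j}\leq2(2s)^{s+j}\quad(j\geq1).
\end{equation}

Now put $b=32\,m\,s!\,(2s)^{s+1}$ and define $A,B,C\in\Z[v]$ by
\[
A=v^n\big(1-Q(1/v)\big),\qquad
B=\frac{b}{m\,s!}\,v^{n+t-1}-\frac{b(m-2)}{4m}\,v^{n-1},\qquad
C=\frac b4\,v^{n-1}.
\]
Our polynomial is
\begin{equation}\label{eq:f}
f=(v-b)y^3+y+C(v)^2-\big(A(v)x-B(v)\big)^2 .
\end{equation}
It has $O(s^2)$ terms, and its sparse encoding can be written down in polynomial time.

\begin{lemma}\label{lem:red}
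For this $f$, sentence (\ref{sent}) holds over $\N$ if and only if $\bar c\geq m/2$.
\end{lemma}

\pf{Proof} We have $Q(1)=2s>1$, and $Q(1/v_0)\leq2s\cdot2^{-K^{s+1}}<1$ for $v_0\geq2$. So $A$ has no zero in $\N$. For $v_0\in\N\setminus\{b\}$, a root $g$ of $f(v_0,x,y)$ would then satisfy $3\deg g=2$. By lemma \ref{lem:dense}, the only possible witness is $v_0=b$.

At $v=b$ the equation reads $y=(A(b)x-B(b))^2-C(b)^2$. Put
\[
\kappa=\frac1{1-Q(1/b)}=\frac{b^n}{A(b)},\qquad
\theta=\frac{B(b)}{A(b)}=\frac{\kappa b^t}{m\,s!}-\kappa\,\frac{m-2}{4m}.
\]
Since $C(b)/A(b)=\kappa/4$, the sentence holds exactly when $|x-\theta|>\kappa/4$ for all $x\in\N$.

As $Q(1/b)\leq2s/b$, we have $1\leq\kappa\leq1+1/(8m)$. By (\ref{eq:r}),
\[
\kappa b^t=\sum_{j<t}r_jb^{t-j}+s!\,c+\varepsilon,\qquad
0\leq\varepsilon\leq\frac{4(2s)^{s+1}}{b}\leq\frac18 .
\]
The sum over $j<t$ is a positive multiple of $b$, and hence of $m\,s!$. Therefore
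\[
\theta=I+\Big(\frac{\bar c}m-\frac{m-2}{4m}\Big)+\varepsilon',\qquad I\in\N,\quad|\varepsilon'|\leq\frac1{8m}.
\]
If $\bar c\leq m/2-1$, the term in parentheses has absolute value at most $\frac14-\frac1{2m}$. Then $|I-\theta|<1/4$ and the sentence is false.

If $\bar c\geq m/2$, that term lies in $[\frac14+\frac1{2m},\,\frac34-\frac1{2m}]$. Then $\theta$ is at distance at least $\frac14+\frac3{8m}>\kappa/4$ from $\Z$, and the sentence is true. \qed

\subsection{Checking Genericity}

\pf{Proof of Theorem \ref{thm:lower}} By lemma \ref{lem:red}, it remains to verify (a)--(c) for the polynomial (\ref{eq:f}). Note that $A$ is monic of degree $n$ and $A(0)\neq0$. Write $u=A(v)x-B(v)$.

The monomials $y$, $y^3$, $x^2$, and $v^{2n}x^2$ occur in $f$. Their exponent vectors span a tetrahedron, in which $(1,1,1)$ has the positive barycentric coordinates $\frac14,\ \frac14,\ \frac12-\frac1{2n},\ \frac1{2n}$. This gives (a).

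The cubic $(v-b)y^3+y+C^2$ has discriminant $-(v-b)\big(4+27(v-b)C^4\big)\neq0$. Away from the zeros of this discriminant and of $A$, the fiber is isomorphic to the nonsingular irreducible curve $u^2=(v-b)y^3+y+C^2$. This gives (b).

By (b), any nontrivial factorization of $f$ over $\C$ has a factor depending only on $v$. This is impossible because the coefficient of $y$ is $1$. So $Z_f$ is irreducible.

At a singular point of $Z_f$, the equations $f_y=f=0$ give
\begin{equation}\label{eq:sing}
3(v-b)y^2=-1,\qquad y=\tfrac32(u^2-C^2),\qquad27(v-b)(u^2-C^2)^2=-4,
\end{equation}
and $f_x=0$ gives $A(v)u=0$. If $A(v)=0$, then $v$ and $u=-B(v)$ are algebraic integers. By (\ref{eq:sing}) so is $-4/27$, which is false.

So $u=0$. Then (\ref{eq:sing}) gives $v\neq0$ and $y^3=C^2/(2(v-b))$. The equation $f_v=y^3+2(n-1)C^2/v=0$ now becomes $b-v=v/(4n-4)$. Thus $v$ is real and $v\geq2$, and
\[
27(b-v)C^4\geq\frac{27\,v^{4n-3}}{4n-4}>4.
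\]
This contradicts (\ref{eq:sing}). Hence $Z_f$ is nonsingular.

Finally, the substitution $Y=(v-b)y$, $U=(v-b)u$ shows that $Z_f$ is birational to the elliptic surface
\[
U^2=Y^3+a_4Y+a_6,\qquad a_4=v-b,\quad a_6=(v-b)^2C^2 .
\]
This model is minimal at every finite place, since $a_4$ has only a simple zero. Its geometric genus is therefore $\chi-1$, where $\chi$ is the least integer with $\deg a_4\leq4\chi$ and $\deg a_6\leq6\chi$ \cite{miranda}. Here $\chi=\lceil n/3\rceil\geq2$. Ruled surfaces have geometric genus zero, so (c) holds. \qed

\section{The Proof of Theorem \ref{thm:runge}}

The upper bounds follow from an estimate for witnesses.

\begin{lemma}\label{lem:wit}
Suppose $f$ has no integral section. Then every $v_0\in R$ such that $\forall x\,\exists y\;f(v_0,x,y)=0$ has bit-length $(d+\sigma)^{O(1)}$.
\end{lemma}

\pf{Proof} Write $f=f_1f_2$ in $\Z[v,x,y]$, where $f_2$ collects the irreducible factors that have a section. Such a factor is irreducible in $\Q(v)[x,y]$. It is divisible there by the product of $y-g$ over the conjugates $g$ of its section. Hence
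\[
f_2=c(v)\prod_i(y-g_i),
\]
with $c\in\Z[v]$ and at most $d$ sections $g_i$, each of degree at most $d$. The polynomial $f_1$ is sectionless. If $c(v_0)D_{f_1}(v_0)=0$, the bounds of Mignotte and Cauchy finish the proof.

Assume otherwise, and put $h=f(v_0,x,y)$. Then $h\neq0$, and every root of $h$ is a root of $f_2(v_0,x,y)$. The values $g_i(j)$, for $j\in\Z$, are integral over $\Q[v,1/c]$. By interpolation, so are the coefficients of $g_i$. Extend $v\mapsto v_0$ to a homomorphism $\pi$ from the integral closure of $\Q[v,1/c]$ in $\Omega$ to $\overline\Q$. Every root of $h$ is then one of the $\pi(g_i)$.

Call $j\in\Z$ exceptional if some $g_i(j)$ is integral over $\Q[v]$. If one $g_i$ had $d+1$ such values, interpolation would make it an integral section. So at most $d^2$ integers are exceptional.

Apply lemma \ref{lem:dense} to $h$, with $S$ the set of non-exceptional integers in $\{1,\ldots,n\}$. We obtain $j\in S$ and an index $i$ with $y_j=\pi(g_i(j))\in\Z$. Let $Q\in\Z[v,y]$ be an irreducible factor of $f_2(v,j,y)$ that vanishes at $y=g_i(j)$. Its leading coefficient in $y$ is nonconstant, because $j$ is not exceptional. Applying $\pi$ gives $Q(v_0,y_j)=0$.

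Let $\ell=\log_2(4+|v_0|)$. The coefficients of $h$ have bit-length $O(\sigma+d\ell)$, so $\log j=O(d\log(d\sigma\ell))$. Hence $Q$ has dense size $(d+\sigma+\log\ell)^{O(1)}$. The Runge--Walsh Theorem now gives
\[
\ell\leq(d+\sigma+\log\ell)^{O(1)},
\]
and therefore $\ell\leq(d+\sigma)^{O(1)}$. \qed

\pf{Proof of Theorem \ref{thm:runge}} By lemma \ref{lem:wit} we may guess $v_0$ using polynomially many bits. By theorem \ref{thm:test} it then suffices to check all $x$ of polynomial bit-length, and each check takes polynomial time. So the problem lies in $\Sigma_2^p$. If the Newton polytope is fixed, steps 2 and 3 in the proof of theorem \ref{thm:upper} verify a guessed $v_0$ in polynomial time, which gives $\np$.

For hardness we reduce from sentences
\[
\exists e\in\{0,1\}^s\ \ \forall u\in\{0,1\}^s\quad\psi(e,u),
\]
where $\psi$ is in disjunctive normal form with at most three literals per term. Deciding these is $\Sigma_2^p$-complete \cite{stock}. We may assume that no variable occurs twice in a term.

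Let $p_1,\ldots,p_s,q_1,\ldots,q_s$ be the first $2s$ primes, let $M$ be their product, and let $\Pi=p_1\cdots p_s$. We read $e_i$ as ``$p_i\mid v$'' and $u_j$ as ``$q_j\mid x$''. Replace each literal $\neg u_j$ by the disjunction of the conditions $q_j\mid x+a$ for $0<a<q_j$, and expand. This leaves polynomially many terms. To each term $\tau$ attach
\[
g_\tau=\Big(\frac\Pi v\Big)^3+\sum_{e_i\in\tau}\frac v{p_i}
+\sum_{\neg e_i\in\tau}\frac{\Pi}{vp_i}
+\sum_{(q_j\mid x+a)\in\tau}\frac{x+a}{q_j},
\]
where $a=0$ for a literal $u_j$. Put $f=\prod_\tau Mv^3(y-g_\tau)\in\Z[v,x,y]$. This polynomial has polynomial dense size. Its sections are the $g_\tau$, and none is integral, since each has a pole at $v=0$.

At $v=0$ the polynomial $f$ is a nonzero constant. Suppose $v\neq0$ does not divide $\Pi$. Then $\Pi/v$ has valuation $-\mu\leq-1$ at some prime. The first summand of $g_\tau$ has valuation $-3\mu$ there, and the others have valuation at least $-\mu-1$. So no $g_\tau$ takes an integer value.

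Now suppose $v\mid\Pi$. The first summand is an integer, and the others are integers divided by distinct primes. Also, $p_i\mid\Pi/v$ exactly when $p_i\nmid v$. So $g_\tau$ is an integer exactly when $\tau$ holds, and it is positive whenever $v,x\in\N$. Every assignment $e$ arises from a positive divisor of $\Pi$, and every assignment $u$ arises from some $x\in\N$. Hence (\ref{sent}), over either $\N$ or $\Z$, is equivalent to $\exists e\,\forall u\;\psi$. \qed

\begin{thebibliography}{99}
\bibitem{abkm} E.\ Allender, P.\ B\"urgisser, J.\ Kjeldgaard-Pedersen, and P.\ B.\ Miltersen, {\it On the complexity of numerical analysis}, SIAM J.\ Comput.\ 38 (2009).
\bibitem{ags} R.\ Andrews, A.\ Garg, and \'E.\ Schost, {\it Hilbert's Nullstellensatz is in the counting hierarchy}, arXiv:2602.17904 (2026).
\bibitem{aw} R.\ Andrews and A.\ Wigderson, {\it Constant-depth arithmetic circuits for linear algebra problems}, Proc.\ FOCS 2024.
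\bibitem{dorge} K.\ D\"orge, {\it Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes}, Math.\ Ann.\ 96 (1927).
\bibitem{mp} F.\ Green, J.\ K\"obler, K.\ W.\ Regan, T.\ Schwentick, and J.\ Tor\'an, {\it The power of the middle bit of a \#P function}, J.\ Comput.\ System Sci.\ 50 (1995).
\bibitem{hab} W.\ Hesse, E.\ Allender, and D.\ A.\ M.\ Barrington, {\it Uniform constant-depth threshold circuits for division and iterated multiplication}, J.\ Comput.\ System Sci.\ 65 (2002).
\bibitem{jer} E.\ Je\v r\'abek, {\it Root finding with threshold circuits}, Theoret.\ Comput.\ Sci.\ 462 (2012); arXiv:1112.3925.
\bibitem{jones} J.\ P.\ Jones, {\it Classification of quantifier prefixes over Diophantine equations}, Z.\ Math.\ Logik Grundlag.\ Math.\ 27 (1981).
\bibitem{mr} Yu.\ Matiyasevich and J.\ Robinson, {\it Two universal 3-quantifier representations of recursively enumerable sets} (1974); English translation, arXiv:0802.1052.
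\bibitem{mignotte} M.\ Mignotte, {\it Mathematics for Computer Algebra}, Springer, 1992.
\bibitem{miranda} R.\ Miranda, {\it The Basic Theory of Elliptic Surfaces}, ETS Editrice, Pisa, 1989.
\bibitem{newman} D.\ J.\ Newman, {\it Rational approximation to $|x|$}, Michigan Math.\ J.\ 11 (1964).
\bibitem{plaisted} D.\ A.\ Plaisted, {\it New NP-hard and NP-complete polynomial and integer divisibility problems}, Theoret.\ Comput.\ Sci.\ 31 (1984).
\bibitem{big} J.\ M.\ Rojas, {\it Uncomputably large integral points on algebraic plane curves?}, Theoret.\ Comput.\ Sci.\ 235 (2000); arXiv:math/9809009.
\bibitem{rojas} J.\ M.\ Rojas, {\it Computational arithmetic geometry I: Sentences nearly in the polynomial hierarchy}, J.\ Comput.\ System Sci.\ 62 (2001).
\bibitem{schinzel} A.\ Schinzel, {\it Selected Topics on Polynomials}, University of Michigan Press, 1982.
\bibitem{sokal} A.\ D.\ Sokal, {\it A ridiculously simple and explicit implicit function theorem}, S\'em.\ Lothar.\ Combin.\ 61A (2009); arXiv:0902.0069.
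\bibitem{stock} L.\ J.\ Stockmeyer, {\it The polynomial-time hierarchy}, Theoret.\ Comput.\ Sci.\ 3 (1976).
\bibitem{tung} S.-P.\ Tung, {\it Computational complexities of Diophantine equations with parameters}, J.\ Algorithms 8 (1987).
\bibitem{walsh} P.\ G.\ Walsh, {\it A quantitative version of Runge's theorem on Diophantine equations}, Acta Arith.\ 62 (1992), 157--172; corrections, ibid.\ 73 (1995).
\end{thebibliography}

\end{document}
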